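\documentclass[11pt]{article}
\usepackage{fullpage,latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diam}{\operatorname{diam}}
\newenvironment{pf}{\noindent{\sc Proof}: }{\ $\Box$\bigskip}

\begin{document}

\begin{center}
{\Large\bf Collars and the pruning theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $P$ be the union of the interiors of the disks in a pruning collection
for a plane homeomorphism $f$. A theorem of de~Carvalho says that $f$ can be
deformed, by an isotopy supported in $\bigcup_{n\in\Z}f^n(P)$, until all
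points of $P$ wander. We give a short proof. A single explicit push across a
disk is used first to cover $P$ by two open sets, and then to turn these
into a forward and a backward trapping region, each with a strictly
decreasing Lyapunov function. From plane topology we need only the
Jordan--Schoenflies Theorem.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

One way to study how a horseshoe is formed is to start from the finished
horseshoe and remove orbits from it. Cvitanovi\'c, Gunaratne and Procaccia
\cite{CGP} proposed describing H\'enon maps in this manner, by deleting a
region of symbol space. De~Carvalho \cite{dC} showed that such deletions can
be realized by isotopies. If $f$ is a homeomorphism of the plane and $P$ is
the union of the interiors of finitely many disks forming a {\em pruning
collection}, his theorem gives an isotopy, supported in
$\bigcup_{n\in\Z}f^n(P)$, from $f$ to a homeomorphism $f_P$ for which $P$
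consists of wandering points.

The theory was developed further by de~Carvalho and Hall \cite{dCH1,dCH2},
and the theorem is quoted from \cite{dC} in work on horseshoe braids
\cite{dCH3} and on H\'enon maps \cite{Me1}. There are related constructions
for trellises \cite{Col} and for Smale diffeomorphisms (see \cite{Me2}). Our
purpose is to give a short proof of the original theorem, for arbitrary
homeomorphisms and arbitrary pruning collections. Numbered references and
comparisons are to the 1997 text of \cite{dC}; we have not been able to make
the same detailed comparison with its journal version or with
\cite{dCH1,dCH2}.

The proof in \cite{dC} chooses three bi-infinite families of cross-cuts and
builds a map taking prescribed cross-cuts exactly onto one another. It must
then follow the deformed disks through all iterates. When sides of the disks
return periodically, it corrects the map by a further isotopy, which rests
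on straightening infinitely many cross-cuts at once.

We ask only for inclusions, and none of these steps is then needed. Each
disk has a side $C$ which shrinks in forward time and a side $E$ which
shrinks in backward time. We take a thin open set $X^+$ along the forward
images of the sides $C$, and a disjoint one $X^-$ along the backward images
of the sides $E$. The pruned map is
\[
f_P=F\circ w,\qquad F=p\circ f .
\]
Here $p$ pushes once across each disk, from $E$ towards $C$, so that
$P\subset X^+\cup F(X^-)$. The map $w$ is chosen afterwards. It squeezes
$X^+$ so strongly that $f_P$ sends $X^+$ into itself and brings each of its
points closer to the forward images of the sides $C$, and it does the same
for $X^-$ in backward time. Hence $X^+$ and $F(X^-)$ consist of wandering
points, whether or not the sides return.

Several ideas are taken from \cite{dC}: working in thin regions along the
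sides, the fact that such regions can be made nested or disjoint
(Propositions 3.4 and 3.8 there), the selection of outermost sides
(Proposition 3.15), and the gluing of isotopies with small disjoint supports
(Corollary 5.5). We prove what we need of them. Trapping regions and
Lyapunov functions are standard tools \cite{Con}, and stretching an open set
along segments until it covers the complement of another is familiar from
engulfing \cite{St}.

Section 1 collects background. Section 2 introduces collars and lunes.
Section 3 recalls the definition of a pruning collection and constructs
$X^\pm$. The push is described in Section 4, and Section 5 uses it to
construct $p$ and $w$. Section 6 illustrates two extreme cases.

\section{Preliminaries}

We write $\pi$ for the plane and $d$ for Euclidean distance. If $C$ is a
closed arc, $\mathring C$ is $C$ without its endpoints. A {\em closed disk}
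is a Jordan curve together with its inner domain. The following classical
result can be found in \cite{Mo}.

\begin{theorem}[Jordan--Schoenflies]\label{js}
Any homeomorphism of the unit circle onto a Jordan curve in $\pi$ extends to
a homeomorphism of $\pi$.
\end{theorem}

A point is {\em wandering} for a homeomorphism $g$ if it has a neighborhood
$V$ with $g^n(V)\cap V=\es$ for all $n\ge1$. The maps $g$ and $g^{-1}$ have
the same wandering points, and these form a $g$-invariant set. Conjugacies
take wandering points to wandering points.

\begin{lem}\label{lyap}
Let $g$ be a homeomorphism of $\pi$, $X$ an open set with $g(X)\subset X$,
and $\lambda:\pi\to\R$ a continuous function with $\lambda\circ g<\lambda$
on $X$. Then all points of $X$ are wandering for $g$.
\end{lem}

\begin{pf}
Given $x\in X$, choose $a$ with $\lambda(g(x))<a<\lambda(x)$. The set
$V=\{y\in X;\ \lambda(g(y))<a<\lambda(y)\}$ is a neighborhood of $x$. We
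have $\lambda>a$ on $V$ and $\lambda<a$ on $g^n(V)$ for every $n\ge1$.
\end{pf}

\begin{lem}\label{thr}
Let $Q\subset\R^n\times\R$, and suppose each point of $\R^n$ has a
neighborhood $V$ such that $V\times(-\infty,a_V]\subset Q$ for some
$a_V\in\R$. Then there is a continuous $\tau:\R^n\to\R$ such that
$(z,r)\in Q$ whenever $r\le\tau(z)$.
\end{lem}

\begin{pf}
Average the constants $a_V$ with a partition of unity subordinate to the
sets $V$. For each $z$ we then have $\tau(z)\le a_V$ for some $V$ containing
$z$.
\end{pf}

\section{Collars and Lunes}

\begin{defn}
A {\em $(c,e)$-disk} is a closed disk $D$ whose boundary has been divided by
two points, the {\em vertices}, into closed arcs $C$ and $E$. Its interior
is denoted by $I$. A set $W\subset\pi$ is a {\em $c$-collar} of $D$ if
$W\supset I\cap N$ for some open set $N\supset\mathring C$. We define
{\em $e$-collars} in the same way, using $\mathring E$.
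\end{defn}

Thus a collar need not be open or contained in $D$. Supersets and finite
intersections of $c$-collars are $c$-collars, and a homeomorphism $f$ of
$\pi$ takes the $c$-collars of $D$ to those of $f(D)$.

\bigskip

\noindent{\sc Convention}: Subscripts and primes on $D$ carry over to $C$,
$E$ and $I$. Each statement about a single $(c,e)$-disk has a {\em dual},
obtained by exchanging the two sides.

\bigskip

A {\em chart} for $D$ is a homeomorphic identification of $D$ minus its
vertices with $\R\times[-\infty,\infty]$, with coordinates $(s,t)$, such
that $\mathring C=\{t=-\infty\}$, $\mathring E=\{t=\infty\}$, and the
{\em chords} $\{s\}\times[-\infty,\infty]$ shrink to the two vertices as
$s\to\pm\infty$. The formula $(s,t)\mapsto(\tanh s,\ \tanh t/\cosh s)$ gives
a chart for the unit disk, so by Theorem~\ref{js} every $(c,e)$-disk has
one. Replacing $t$ by $t-\tau(s)$, with $\tau:\R\to\R$ continuous, gives
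another chart.

\begin{defn}
A {\em $c$-lune} of $D$ is a set which equals $\{-\infty<t<0\}$ in some
chart. An {\em $e$-lune} is a set which equals $\{0<t<\infty\}$ in some
chart.
\end{defn}

The following properties are visible in the chart. A $c$-lune $S$ is open
and connected. It is a $c$-collar of $D$, and $\pi\sm S$ is an $e$-collar of
$D$. Its closure $\ov S$ is a $(c,e)$-disk with interior $S$ and $c$-side
$C$, which has the same $c$-collars as $D$.

\begin{lem}\label{lune}
Every $c$-collar $W$ of $D$ contains a $c$-lune of $D$.
\end{lem}

\begin{pf}
In any chart, Lemma~\ref{thr} applies to $Q=W\cap I\subset\R\times\R$. Now
replace $t$ by $t-\tau(s)$.
\end{pf}

\section{Pruning Fronts and Disjoint Lunes}

Fix a homeomorphism $f:\pi\to\pi$. The next two definitions are
de~Carvalho's \cite[Definitions 3.2 and 3.17]{dC}. In the second we have
written out his symbol $\not\prec$, following \cite[Proposition 3.8]{dC}.

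\begin{defn}\label{succ}
For $(c,e)$-disks $D$ and $D'$ whose interiors meet, $D\succ D'$ means:
\begin{description}
\item[(i)] $C$ misses $I'$ and $E'$ misses $I$;
\item[(ii)] each of the pairs $C,C'$ and $E,E'$ is disjoint or has an arc as
its union;
\item[(iii)] $C\subset C'$ if $\mathring C$ meets $\ov{I\cap I'}$, and
$E'\subset E$ if $\mathring E'$ meets $\ov{I\cap I'}$.
\end{description}
\end{defn}

\begin{defn}\label{pc}
The $(c,e)$-disks $D_1,\dots,D_L$ form a {\em pruning collection} for $f$,
and their union is a {\em pruning front}, if:
\begin{description}
\item[(i)] $\diam f^n(C_i)\to0$ and $\diam f^{-n}(E_i)\to0$ as $n\to\infty$,
for each $i$;
\item[(ii)] any two of them whose interiors meet are comparable under
$\succ$, and $\succ$ has no cycles among distinct disks of the collection;
\item[(iii)] if $f^n(I_i)$ meets $I_j$, then $f^n(D_i)\succ D_j$ when $n>0$,
and $D_j\succ f^n(D_i)$ when $n<0$.
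\end{description}
\end{defn}

\noindent{\sc Notation}: Fix a pruning collection and let
$P=I_1\cup\dots\cup I_L$. By (ii) we may number the disks so that
$D_i\succ D_j$ whenever $i>j$ and $I_i$ meets $I_j$. Extend the numbering to
all integers by
\[
D_{k+L}=f(D_k),\qquad\text{and put}\qquad
K^+=\bigcup_{k\ge1}C_k,\qquad K^-=\bigcup_{k\le0}E_k .
\]

Since $f$ preserves $\succ$, for $l<k$ either $I_k\cap I_l=\es$ or
$D_k\succ D_l$. This gives the only properties of the collection that we
will use:
\begin{description}
\item[(P1)] $\diam C_k\to0$ and $\diam E_{-k}\to0$ as $k\to\infty$;
\item[(P2)] for $l<k$, $C_k\cap I_l=\es$ and $E_l\cap I_k=\es$;
\item[(P3)] for $l<k$, $C_k\subset C_l$ if $\mathring C_k$ meets
$\ov{I_k\cap I_l}$, and $E_l\subset E_k$ if $\mathring E_l$ meets
$\ov{I_k\cap I_l}$.
\end{description}
They are unchanged if we exchange $c$ with $e$ and $k$ with $1-k$, so their
consequences also have duals.

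\begin{lem}\label{alt}
Let $l<k$.
\begin{description}
\item[(i)] Either $\pi\sm I_l$ is a $c$-collar of $D_k$, or every $c$-collar
of $D_l$ is a $c$-collar of $D_k$.
\item[(ii)] The complement of any $e$-lune of $D_l$ is a $c$-collar of $D_k$.
\end{description}
\end{lem}

\begin{pf}
If $\mathring C_k$ misses $\ov{I_k\cap I_l}$, the first alternative in (i)
holds, with $N=\pi\sm\ov{I_k\cap I_l}$. Otherwise take
$x\in\mathring C_k\cap\ov{I_k\cap I_l}$. By (P3), $C_k\subset C_l$, so also
$x\in\mathring C_l$. By Lemma~\ref{lune} it is enough to show that every
$c$-lune $S$ of $D_l$ contains a $c$-lune of $D_k$.

The Jordan curve $\partial S$ contains the arc $C_k$, so
$\partial S\sm\mathring C_k$ is compact. Its complement is a neighborhood of
$\mathring C_k$ and therefore contains a $c$-lune $S'$ of $D_k$. Since $S'$
misses $C_k$ as well, it misses $\partial S$. Near $x$, the set $S$
coincides with $I_l$ and $S'$ with $I_k$. As $x\in\ov{I_k\cap I_l}$, it
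follows that $S'$ meets $S$. Being connected, $S'$ lies in $S$. This proves
(i).

The complement of an $e$-lune of $D_l$ contains $\pi\sm I_l$ and is a
$c$-collar of $D_l$, so (ii) holds under either alternative.
\end{pf}

Let $M^+$ be the set of those $k\ge1$ for which $\pi\sm I_l$ is a $c$-collar
of $D_k$ whenever $1\le l<k$. Dually, let $M^-$ be the set of those $k\le0$
for which $\pi\sm I_l$ is an $e$-collar of $D_k$ whenever $k<l\le0$. Put
$M=M^+\cup M^-$.

\begin{prop}\label{disj}
There are pairwise disjoint sets $S_k$, $k\in M$, such that:
\begin{description}
\item[(i)] for $k\in M^+$, $S_k$ is a $c$-lune of $D_k$ which misses $K^+$;
\item[(ii)] for $k\in M^-$, $S_k$ is an $e$-lune of $D_k$ which misses $K^-$;
\item[(iii)] for each $\varepsilon>0$, only finitely many $S_k$ have
diameter greater than $\varepsilon$.
\end{description}
\end{prop}

\begin{pf}
List $M$ in any order and choose the lunes one at a time. For $k\in M^+$,
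use Lemma~\ref{lune} to choose a $c$-lune $S_k$ of $D_k$ inside all of the
following finitely many $c$-collars of $D_k$:
\begin{description}
\item[a)] the $2^{-|k|}$-neighborhood of $C_k$;
\item[b)] the sets $\pi\sm I_l$ with $1\le l<k$;
\item[c)] the sets $\pi\sm S_l$, for those $l\in M^-$ already treated
(Lemma~\ref{alt}(ii)).
\end{description}
For $k\in M^-$ make the dual choice. Two lunes with indices both in $M^+$,
or both in $M^-$, are disjoint by b). Any other two are disjoint by c),
applied to the one chosen later. Property (iii) follows from a) and (P1). If
$k\in M^+$, then $S_k\subset I_k$ misses $C_k$, and it misses $C_l$ for
$l>k$ by (P2). For $1\le l<k$ the open set $S_k$ misses $I_l$, and hence
misses $C_l\subset\ov{I_l}$. This gives (i), and (ii) is dual.
\end{pf}

Choose a $c$-lune $B_k$ of the disk $\ov{S_k}$ for each $k\in M^+$, and an
$e$-lune $B_k$ of $\ov{S_k}$ for each $k\in M^-$. Define
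\[
X^+=\bigcup_{k\in M^+}B_k,\qquad X^-=\bigcup_{k\in M^-}B_k .
\]

\begin{cor}\label{X}
The sets $X^+$ and $X^-$ are open and disjoint. $X^+$ is a $c$-collar of
$D_k$ for every $k\ge1$, and $X^-$ is an $e$-collar of $D_k$ for every
$k\le0$.
\end{cor}

\begin{pf}
The first assertion holds because $B_k$ is an open subset of $S_k$. For the
second we use induction on $k\ge1$. If $k\in M^+$, then $X^+$ contains the
$c$-collar $B_k$ of $D_k$. If $k\notin M^+$, then by Lemma~\ref{alt}(i)
there is an $l$ with $1\le l<k$ such that every $c$-collar of $D_l$, and in
particular $X^+$, is a $c$-collar of $D_k$. The case of $X^-$ is dual.
\end{pf}

\section{Isotopies}

An {\em isotopy of the identity} is a continuous map $H:\pi\times[0,1]\to\pi$
whose slices $H_\theta=H(\cdot,\theta)$ are homeomorphisms, with
$H_0=\mathrm{id}$. As in \cite{dC}, its {\em support} is the set of points
moved by some slice; no closure is taken.

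\bigskip

\noindent{\sc Notation}: For an open set $V$, let $G(V)$ be the set of final
slices $H_1$ of isotopies of the identity with support in $V$.

\bigskip

$G(V)$ is a group: isotopies can be composed slice by slice, and
$H_{1-\theta}\circ H_1^{-1}$ leads from the identity to $H_1^{-1}$. Its
elements map every set containing $V$ onto itself, and
$f^{-1}G(V)f=G(f^{-1}(V))$.

\begin{lem}\label{glue}
Let $w_k\in G(S_k)$ for each $k\in M$. The map $w$ which equals $w_k$ on
$S_k$ and the identity elsewhere belongs to $G(\bigcup_{k\in M}S_k)$.
\end{lem}

\begin{pf}
Run the corresponding isotopies simultaneously. Each slice is a bijection
preserving every $S_k$. By Proposition~\ref{disj}(iii), the resulting map on
$\pi\times[0,1]$ is the uniform limit of the isotopies obtained by using
only the indices with $|k|\le n$, so it is continuous. The inverse of each
slice is continuous for the same reason.
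\end{pf}

All our isotopies come from the next lemma.

\begin{lem}[Push]\label{push}
Let $W$ be a $c$-collar and $A$ an $e$-collar of a $(c,e)$-disk $D$. Then
there is $h\in G(I)$ with $h(I\sm A)\subset W$. If moreover
$\lambda,\mu:\pi\to\R$ are continuous, with $\lambda>0$ on $I$ and $\mu=0$
on $C$, then $h$ can be chosen so that also $\mu\circ h<\lambda$ on
$I\sm A$.
\end{lem}

\begin{pf}
The first statement is the case $\lambda=1$, $\mu=0$ of the second. By the
dual of Lemma~\ref{lune} there is a chart in which
$I\sm A\subset\{t\le0\}$. In this chart $I=\R^2$. If $(s,t)$ tends to a
point of $I$ and $r\to-\infty$, then $(s,r)$ tends to a point of
$\mathring C$ from within $I$, so eventually
\begin{equation}\label{good}
(s,r)\in W\qquad\text{and}\qquad\mu(s,r)<\lambda(s,t).
\end{equation}
By Lemma~\ref{thr} there is a continuous $\tau:\R^2\to\R$ such that
(\ref{good}) holds whenever $r\le\tau(s,t)$. For $\theta\in[0,1]$ put
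\[
h_\theta(s,t)=\bigl(s,\ t+\theta\,m(s,t)\bigr),\qquad\text{where}\quad
m(s,t)=\min\{\tau(s,u);\ \min(t,0)\le u\le0\}.
\]
The function $m$ is continuous, is nondecreasing in $t$, and equals
$\tau(s,0)$ for $t\ge0$. Hence $t+\theta\,m(s,t)$ is strictly increasing in
$t$ and tends to $\pm\infty$ as $t\to\pm\infty$, uniformly in $\theta$ and
locally uniformly in $s$. So if we extend $h_\theta$ by the identity outside
$I$, the map $(z,\theta)\mapsto h_\theta(z)$ is continuous along
$\mathring C$ and $\mathring E$. It is continuous at the vertices because
each chord is preserved. Each $h_\theta$ is a continuous bijection of the
compact set $D$ and the identity elsewhere, so it is a homeomorphism of
$\pi$. Thus $h=h_1$ belongs to $G(I)$.

If $t\le0$, then $h(s,t)=(s,r)$ with $r=t+m(s,t)\le\tau(s,t)$, and
(\ref{good}) gives both conclusions.
\end{pf}

\section{The Proof of the Pruning Theorem}

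We first push once across each of $D_1,\dots,D_L$.

\begin{prop}\label{p}
There is $p\in G(P)$ such that $p\bigl(P\sm f(X^-)\bigr)\subset X^+$.
\end{prop}

\begin{pf}
For $1\le j\le L$, $X^-$ is an $e$-collar of $D_{j-L}$, so $f(X^-)$ contains
an $e$-lune $A_j$ of $D_j$. Let $P_j=I_1\cup\dots\cup I_j$ and
$Y_j=A_1\cup\dots\cup A_j$, with $P_0=Y_0=\es$. Starting from
$p_0=\mathrm{id}$, we construct $p_j\in G(P_j)$ with
\[
p_j(P_j\sm Y_j)\subset X^+ .
\]
Then $p=p_L$ is as required.

Given $p_{j-1}$, let $W=X^+\sm Y_{j-1}$. This is a $c$-collar of $D_j$, by
Corollary~\ref{X} and Lemma~\ref{alt}(ii). Moreover $p_{j-1}(W)\subset X^+$,
since a point of $W$ either lies in $P_{j-1}\sm Y_{j-1}$ or is fixed by
$p_{j-1}$. Lemma~\ref{push} gives $h\in G(I_j)$ with
$h(I_j\sm A_j)\subset W$. Set $p_j=p_{j-1}\circ h$, and let
$x\in P_j\sm Y_j$. If $x\in I_j$, then $h(x)\in W$. If not, then
$h(x)=x\in P_{j-1}\sm Y_{j-1}$. In both cases $p_j(x)\in X^+$.
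\end{pf}

\begin{prop}\label{F}
The homeomorphism $F=p\circ f$ has the following properties:
\begin{description}
\item[(i)] $P\subset X^+\cup F(X^-)$;
\item[(ii)] $F(K^+)\subset K^+$ and $F^{-1}(K^-)\subset K^-$;
\item[(iii)] $F^{-1}(X^+)$ is a $c$-collar of $D_k$ for every $k\ge1$, and
$F(X^-)$ is an $e$-collar of $D_k$ for every $k\le0$.
\end{description}
\end{prop}

\begin{pf}
Since $P=p(P)$, (i) follows from Proposition~\ref{p}. By (P2), the sets
$f(K^+)=\bigcup_{k>L}C_k$ and $K^-$ miss $P$, so $p$ fixes them pointwise.
Hence $F(K^+)=f(K^+)\subset K^+$ and $F^{-1}(K^-)=f^{-1}(K^-)\subset K^-$,
which is (ii).

Let $y=F(x)$. If $y\notin P$, then $y=f(x)$. So by (i), at least one of
\[
y=f(x),\qquad y\in X^+,\qquad x\in X^-
\]
always holds. If $x\in X^+\cap f^{-1}(X^+)$, the third is impossible, and
either of the others gives $y\in X^+$. If $y\in X^-\cap f(X^-)$, the second
is impossible, and either of the others gives $x\in X^-$. Thus
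\[
F^{-1}(X^+)\supset X^+\cap f^{-1}(X^+),\qquad
F(X^-)\supset X^-\cap f(X^-).
\]
Now (iii) follows from Corollary~\ref{X}, applied to $D_k$ and $D_{k+L}$
when $k\ge1$, and to $D_k$ and $D_{k-L}$ when $k\le0$.
\end{pf}

It remains to push once in each lune $S_k$.

\begin{theorem}[Pruning Theorem, de~Carvalho]\label{main}
Suppose $D_1,\dots,D_L$ is a pruning collection for a homeomorphism $f$ of
the plane, and let $P=I_1\cup\dots\cup I_L$. There is an isotopy $H$ of the
identity, with support in $\bigcup_{n\in\Z}f^n(P)$, such that all points of
$P$ are wandering for $f_P=f\circ H_1$.
\end{theorem}

\begin{pf}
Let $\lambda^\pm(x)=d(x,K^\pm)$. For $k\in M^+$ apply Lemma~\ref{push} to
the disk $\ov{S_k}$, with
\[
W=F^{-1}(X^+),\qquad A=\pi\sm B_k,\qquad\lambda=\lambda^+,\qquad
\mu=\lambda^+\circ F .
\]
The hypotheses hold: $W$ is a $c$-collar of $\ov{S_k}$ by
Proposition~\ref{F}(iii); $A$ is an $e$-collar of $\ov{S_k}$ because $B_k$
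is a $c$-lune of it; $\lambda>0$ on $S_k$ because $S_k$ is open and misses
$K^+$; and $\mu=0$ on $C_k$ by Proposition~\ref{F}(ii). Call the resulting
map $w_k\in G(S_k)$. For $k\in M^-$ apply the dual lemma to $\ov{S_k}$, with
\[
W=F(X^-),\qquad A=\pi\sm B_k,\qquad\lambda=\lambda^-,\qquad
\mu=\lambda^-\circ F^{-1},
\]
and let $w_k\in G(S_k)$ be the {\em inverse} of the resulting map.

Glue the $w_k$ into a single homeomorphism $w$ by Lemma~\ref{glue}, and put
$g_+=F\circ w$ and $g_-=F^{-1}\circ w^{-1}$. By construction, for each
choice of sign,
\[
g_\pm(X^\pm)\subset X^\pm\qquad\text{and}\qquad
\lambda^\pm\circ g_\pm<\lambda^\pm\ \text{ on }X^\pm .
\]
By Lemma~\ref{lyap}, the points of $X^\pm$ are wandering for $g_\pm$. Since
$F\circ g_-\circ F^{-1}=g_+^{-1}$, the points of $F(X^-)$ are wandering for
$g_+$. By Proposition~\ref{F}(i), all points of $P$ are therefore wandering
for $g_+$.

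Finally, let $U=\bigcup_{n\in\Z}f^n(P)=\bigcup_{k\in\Z}I_k$. We have
\[
g_+=f\circ(f^{-1}\circ p\circ f)\circ w,
\]
and both $f^{-1}\circ p\circ f$ and $w$ belong to $G(U)$. Their composition
is thus the final slice $H_1$ of an isotopy of the identity with support in
$U$, and $f\circ H_1=g_+$.
\end{pf}

\noindent{\sc Remark}: We did not use condition (ii) of
Definition~\ref{succ}. Nor did we use uniform continuity of $f$, which is a
standing assumption in Section 5 of \cite{dC}.

\bigskip

In \cite{dCH2} an open invariant set is called a {\em pruning region} if all
of its points can be made wandering without changing the dynamics outside
it. A little more care in choosing the lunes gives the theorem in that form
too (compare \cite[Proposition 5.12]{dC}).

\begin{cor}[of the proof]
The isotopy can be chosen so that all points of $\bigcup_{n\in\Z}f^n(P)$ are
wandering for $f_P$.
\end{cor}

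\begin{pf}
List the integers as $0,-1,\dots,1-L$, followed by $1,-L,2,-L-1,\dots$, so
that every initial segment of the list is an interval containing $0$. In
Proposition~\ref{disj} require in addition that, for each $l$ preceding $k$
in this list, $S_k$ lie in $I_l$ or in $\pi\sm I_l$. By Lemma~\ref{alt}(i)
and its dual, one of these two sets is a collar of $D_k$ of the required
kind, so this only adds finitely many collars to a)--c).

Write $V(J)=\bigcup_{k\in J}I_k$, and let $J$ be an initial segment with at
least $L$ terms. Each $S_k$ lies in $V(J)$ or misses it, so $w$ preserves
$V(J)$. Also $p$ preserves $f(V(J))=V(J+L)$, because this set contains $P$.
Hence $f_P(V(J))=V(J+L)$, and if one of $V(J)$ and $V(J+L)$ consists of
wandering points, both do.

We show by induction that both do. For the shortest $J$ we have $V(J+L)=P$.
Suppose the claim holds for $J$, and let $J'=J\cup\{k\}$ be the next
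segment. If $k=\max J+1$, then $k\in J+L$, so $V(J')$ consists of wandering
points. If $k=\min J-1$, then $k+L\in J$, so $V(J'+L)$ does. Since the sets
$V(J)$ exhaust $\bigcup_{n\in\Z}f^n(P)$, the corollary follows.
\end{pf}

\section{Examples}

The proof made no distinction between the following two situations. They
show what its two quantitative ingredients are for.

\bigskip

{\bf Example 1}. Suppose there are no $l<k$ with $C_k\subset C_l$ or
$E_l\subset E_k$. By (P3) the first alternative of Lemma~\ref{alt}(i), and
of its dual, always holds. Thus $M=\Z$ and $w$ moves points in every $D_k$.
Here the shrinking condition (P1) is what makes $w$ continuous, and this is
its only role in the proof.

\bigskip

{\bf Example 2}. Let $D$ be the unit disk, with $C$ and $E$ its lower and
upper semicircles. Suppose $f$ preserves $D$ and acts on $\partial D$ as a
hyperbolic M\"obius transformation, attracting at the lowest point and
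repelling at the highest. Inside $D$ it may be arbitrary. Then $\{D\}$
satisfies Definition~\ref{pc}, $M=\{0,1\}$ and $K^+=C$, so $f_P$ is obtained
from $f$ by three pushes. The single lune $X^+=B_1$ is mapped into itself,
which alone would not prevent it from containing periodic orbits. They are
excluded by the inequality $d(f_P(x),C)<d(x,C)$ for $x\in B_1$. This
inequality takes the place of the additional isotopy built in
\cite[Lemma 4.7]{dC}.

\end{document}
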